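\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Thm}[Lem]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Lem]{Remark}
\newtheorem{Expl}[Lem]{Example}

\newcommand\ot{\otimes}
\newcommand\B{\mathcal B}
\newcommand\Z{\mathbb Z}
\newcommand\F{\mathbb F}
\newcommand\Ga{\mathbb G_a}
\newcommand\kk{\Bbbk}
\newcommand\inv{^{-1}}
\newcommand\ab{^{\mathrm{ab}}}
\newcommand\comm{\curlyvee}
\newcommand\cocomm{\curlywedge}
\DeclareMathOperator\id{id}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Img{Im}
\DeclareMathOperator\Ker{Ker}

\begin{document}
\title[Tensor factorizations without chain conditions]{On tensor factorizations of Hopf algebras without chain conditions}
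\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that any two finite tensor factorizations of an arbitrary Hopf algebra, in a braided abelian category with exact tensor product, have isomorphic refinements up to abelian factors. We then characterize the Hopf algebras with the exchange property. For these the abelian factors are not needed, and the Krull-Remak-Schmidt theorem, which Keilberg and Schauenburg proved under two chain conditions, holds. Over a field they include all Hopf algebras with the descending chain condition on Hopf subalgebras alone and, in characteristic zero, all connected Hopf algebras. We also treat cancellation, infinite tensor products, automorphisms, and noetherian Hopf algebras. One of the examples that delimit the results answers a question of Bar-On and Nikolov on profinite groups in the negative.
\end{abstract}

\maketitle

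\section*{Introduction}

This paper asks how much finiteness is needed for a tensor factorization of a Hopf algebra to be unique. Keilberg and Schauenburg \cite[Theorem 6.3]{KS} proved that the indecomposable factors are unique if the Hopf algebra satisfies the descending chain conditions both on Hopf subalgebras and on quotient Hopf algebras. The case of completely reducible semisimple Hopf algebras had been treated by Burciu \cite{Bu}. We know of no later result for general Hopf algebras with weaker hypotheses; the recent theorem of Sakurai \cite{Sa} concerns algebra factorizations of finite dimensional local algebras.

Our first result has no finiteness hypothesis at all. Call a Hopf algebra abelian if it is commutative and cocommutative. Let $H=H_1\ot\dots\ot H_k=G_1\ot\dots\ot G_\ell$, and let $E_{ij}$ be the image of $H_i$ under the projection to $G_j$. Theorem \ref{thm:stable} says that
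\[
H_i\ot A_i\cong\bigotimes_jE_{ij},\qquad G_j\ot B_j\cong\bigotimes_iE_{ij}
\]
for certain abelian Hopf algebras $A_i$ and $B_j$. The tool, constructed in Sections \ref{sec:comm} and \ref{sec:ring}, is a ring $R(H)$ spanned by the binormal endomorphisms of $H$.

The abelian factors can be dropped if $H$ has the exchange property. Theorem \ref{thm:exchange} shows that $H$ has this property \emph{if and only if} for every binormal endomorphism $x$ there is an idempotent $e\in R(H)x$ with $1-e\in R(H)(1-x)$. In Section \ref{sec:krs} we deduce refinement, Krull-Remak-Schmidt and cancellation theorems. Section \ref{sec:core} makes the criterion effective. It holds under the hypotheses of \cite{KS}. Over a field it can be verified on a single abelian subquotient $C(H)$, the \emph{core}, which is the image of the center of $H$ in its abelianization. We find that factorizations into indecomposables are unique, up to an automorphism of $H$, \emph{as soon as $C(H)$ satisfies the descending chain condition on Hopf subalgebras}. In characteristic zero only the coradical of $C(H)$ needs to satisfy it. Thus one chain condition of \cite{KS} disappears, and the other is imposed only on the core. Section \ref{sec:infinite} treats infinitely many factors. Section \ref{sec:aut} extends the description of $\Aut(H\ot K)$ in \cite[Theorem 8.1]{KS} to the case where $H$ has the exchange property and $K$ is arbitrary.

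Many of the ideas come from groups and modules. The ring of sums of normal endomorphisms of a group was studied by Heerema \cite{He}. The role of the center and the abelianization in refinement theorems was found by Kurosh \cite{Ku} and Baer \cite{Ba}. The exchange property is due to Crawley and J\'onsson \cite{CJ}, and its ring theoretic description for modules to Warfield \cite{Wa2} and Nicholson \cite{Ni}. Oger \cite{Og} proved a modified uniqueness theorem and a finiteness theorem for groups with finitely generated abelianization; these are the closest precedents for Corollary \ref{cor:prime} and Theorem \ref{thm:noeth}(2). None of these results applies to Hopf algebras in general, whose tensor product is neither a product nor a coproduct.

Section \ref{sec:limits} describes the limits of uniqueness. The chain condition on quotients alone suffices in Gelfand-Kirillov dimension at most one, but not in dimension two. In characteristic zero it leaves only finitely many factorizations up to automorphism, and in positive characteristic it need not. Finally, the chain condition on the core cannot be replaced by local finiteness: we construct four pairwise nonisomorphic indecomposable pro-$p$ groups with
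\[
\Gamma_1\times\Gamma_2\cong\Gamma_3\times\Gamma_4.
\]
Bar-On and Nikolov proved the Krull-Schmidt theorem for small profinite groups and asked whether uniqueness holds for all profinite groups \cite[end of Section 2]{BN}. The example shows that it does not.

\section{Preliminaries and notation}

Unless a field $\kk$ is named, we work as in \cite{KS} in a strict braided abelian tensor category $\B$ with exact tensor product and braiding $\tau$. Structure maps are written $\nabla,\eta,\Delta,\varepsilon,S$, and convolution is written $*$. Antipodes need not be invertible. Images are taken in $\B$; by exactness the image of a Hopf morphism is a Hopf algebra. Every statement has a dual, obtained by applying it in $\B^{\mathrm{op}}$.

Objects $V,W$ are \emph{unbraided} if $\tau_{WV}\tau_{VW}=\id$. This relation passes to subquotients and to tensor products. Pairwise unbraided Hopf algebras have a tensor product Hopf algebra, which up to isomorphism does not depend on their order. Whenever we write such a product, it is understood that the factors are pairwise unbraided. For Hopf subalgebras $H_i$ of $H$, the equation $H=H_1\ot\dots\ot H_k$ means that multiplication is an isomorphism of Hopf algebras; the $H_i$ are then \emph{tensor factors}. A nontrivial Hopf algebra is \emph{indecomposable} if it is not a product of two nontrivial factors. The \emph{two chain conditions} are the descending ones on Hopf subalgebras and on quotient Hopf algebras. Either one implies the existence of a finite factorization into indecomposables.

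Following \cite{Ni}, an element $x$ of a ring $R$ is \emph{suitable} if there is an idempotent $e\in Rx$ with $1-e\in R(1-x)$. These two conditions on $e$ are equivalent to $e-x\in R(x-x^2)$, since $e-x=e(1-x)-(1-e)x$. An \emph{exchange ring} is a ring all of whose elements are suitable. The endomorphism ring of any vector space is an example.

\section{Commuting morphisms}\label{sec:comm}

We recall some terminology from \cite[Section 2]{KS}. Morphisms $a,b$ into an algebra \emph{commute}, written $a\comm b$, if $\nabla(b\ot a)=\nabla(a\ot b)\tau$. The dual relation is written $a\cocomm b$, and morphisms satisfying both \emph{bicommute}. If $a\comm b$, then $ax\comm by$ for all $x,y$, and $ha\comm hb$ for every algebra morphism $h$. The converses hold if $x,y$ are epimorphisms and $h$ is a monomorphism. If $a\comm b$ and $a\comm c$, then $a\comm b*c$, and likewise in the first variable. We use these rules and their duals freely.

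The next lemma removes the hypothesis on antipodes from \cite[Proposition 2.2]{KS}, by a variant of the cancellation argument given there.

\begin{Lem}\label{lem:sym}
Let $a\colon A\to K$ and $b\colon B\to K$ be Hopf morphisms with $a\comm b$. Then $\Img a$ and $\Img b$ are unbraided, and $b\comm a$.
\end{Lem}
\begin{proof}
Let $j_1,j_2\colon K\to K\ot K$ be the two inclusions. In the convolution monoid $\B(B\ot A,K\ot K)$ consider the invertible elements $a_i=j_ia(\varepsilon\ot A)$ and $b_i=j_ib(B\ot\varepsilon)$. Composing the hypothesis with the algebra morphisms $j_1,j_2,\Delta$ gives
\[
b_i*a_i=a_i*b_i,\qquad b_1*b_2*a_1*a_2=a_1*a_2*b_1*b_2.
\]
Also $b_2*a_1=\tau(b\ot a)=(a\ot b)\tau=a_1*b_2$. Hence $a_1*b_1*a_2*b_2=a_1*a_2*b_1*b_2$, and cancelling gives
\[
b\ot a=b_1*a_2=a_2*b_1=\tau^2(b\ot a).
\]
So the images are unbraided, and $\nabla(b\ot a)\tau=\nabla\tau^2(a\ot b)=\nabla(a\ot b)$.
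\end{proof}

\begin{Lem}\label{lem:sum}
Let $f,g\colon H\to K$ be Hopf morphisms. Then $f*g$ is a Hopf morphism if and only if $f$ and $g$ bicommute. In that case $f*g=g*f$.
\end{Lem}
\begin{proof}
In $\B(H\ot H,K)$ put $f_1=f\ot\varepsilon$ and $f_2=\varepsilon\ot f$, and similarly for $g$. Multiplicativity of $f*g$ means $f_1*f_2*g_1*g_2=f_1*g_1*f_2*g_2$. This is equivalent to $f_2*g_1=g_1*f_2$, that is, to $f\comm g$. Comultiplicativity is dual. Both relations are symmetric by Lemma \ref{lem:sym} and its dual, so they give $g*f=\nabla(f\ot g)\tau\Delta=\nabla(f\ot g)\Delta$.
\end{proof}

A Hopf morphism $z\colon H\to K$ is \emph{central} if $z\comm\id_K$, \emph{cocentral} if $z\cocomm\id_H$, and \emph{bicentral} if it is both. A bicentral $z$ bicommutes with every Hopf morphism $H\to K$. In particular it bicommutes with itself, so $zS=Sz$ is again a bicentral Hopf morphism. Thus the bicentral morphisms form an abelian group $\Hom^c(H,K)$ under convolution.

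\section{The ring of binormal endomorphisms}\label{sec:ring}

A Hopf endomorphism $f$ of $H$ is \emph{binormal} if $f':=fS*\id_H$ is a Hopf endomorphism. This is one of the equivalent conditions of \cite[Lemma 3.2]{KS}, and the only one we use. By Lemma \ref{lem:sum}, $f$ and $f'$ then bicommute, and $f'$ is binormal. Write $N=N(H)$ for the set of binormal endomorphisms. It contains $I=I(H):=\Hom^c(H,H)$. Let $R=R(H)$ be the group generated by $N$ under convolution.

\begin{Prop}\label{prop:ring}
Let $f,g\in N$.
\begin{enumerate}
\item $N$ is closed under composition. The group $R$ is abelian, and it has a unique ring structure with addition $*$ whose multiplication extends composition on $N$. Here $0=\eta\varepsilon$, $1=\id_H$ and $f'=1-f$.
\item If $a,b$ are Hopf morphisms into $H$ and $a\comm b$, then $fa\comm b$.
\item $I$ is an ideal of $R$, $N+I=N$, the ring $R/I$ is commutative, and $f-f^2\in I$.
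\item If $fg\in I$, then $f$ and $g$ bicommute.
\item $\Img f$ is abelian if and only if $f\in I$.
\end{enumerate}
\end{Prop}
\begin{proof}
(1) The morphisms $fg$, $fg'$, $f'g$, $f'g'$ bicommute pairwise, because $f,f'$ and $g,g'$ do. Their convolution product is $\id_H$. By Lemma \ref{lem:sum}, $fg$ is binormal, and $f=fg*fg'$ and $g=fg*f'g$ commute under convolution. So $R$ is a quotient of the additive group of the monoid ring $\Z[N]$. The kernel is an ideal, since composition with a Hopf endomorphism on either side respects convolution.

(2) We have $fa\comm fb$ and $fa\comm f'b$, and $b=fb*f'b$.

(3) By (2) and its dual, $I$ is an ideal. For $z\in I$ both $f+z$ and $f'-z$ are Hopf morphisms, so $f+z\in N$. From $f\comm f'$ we get $fgf'\comm f'$. From $f'\comm f$ and (2) we get $fgf'\comm f$. Hence $fgf'$ is central, and dually it is cocentral. Taking $g=1$ gives $f-f^2\in I$, and in general $fg-gf=fgf'-f'gf\in I$.

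(4) Both terms of $f=fg+fg'$ bicommute with $g$.

(5) The image is abelian if and only if $f$ bicommutes with $f$. Since $f$ bicommutes with $f'$, this holds if and only if it bicommutes with $\id_H$.
\end{proof}

We write $\equiv$ for congruence modulo $I$. A general element of $R$ is not a Hopf morphism, but by (3) \emph{every element congruent to a binormal endomorphism is a binormal endomorphism}. This is how we return from ring calculations to Hopf algebras. For example, a unit $u\equiv1$ of $R$ is an automorphism of $H$; we call it a \emph{central automorphism}.

A \emph{partition of unity} is a finite family $x_j\in N$ with $\sum x_j=1$ and $x_ix_j\equiv0$ for $i\ne j$. For an idempotent $e\in N$ we write $eH=\Img e$.

\begin{Lem}\label{lem:dict}
Let $e,f,e_1,\dots,e_n\in N$ be idempotents.
\begin{enumerate}
\item Finite factorizations of $H$ correspond bijectively to partitions of unity consisting of orthogonal idempotents.
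\item Let $e=\iota\pi$ be the splitting through $eH$. Then $r\mapsto\iota r\pi$ identifies $R(eH)$, $N(eH)$, $I(eH)$ with $eRe$, $N\cap eRe$, $I\cap eRe$.
\item $H=e_1H\ot\dots\ot e_nH$ if and only if $R=e_1R\oplus\dots\oplus e_nR$.
\item If $e=xy$ and $f=yx$ with $x,y\in N$, then $eH\cong fH$. If $H=K\ot L=K\ot\tilde L$, the projection onto $L$ along $K$ maps $\tilde L$ isomorphically onto $L$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) The projections of a factorization form such a partition. Conversely, split the members of such a partition as $\iota_i\pi_i$. By Proposition \ref{prop:ring}(4) the $\iota_i$ commute and the $\pi_i$ cocommute pairwise. The images are pairwise unbraided by Lemma \ref{lem:sym}. The $\iota_i$ and the $\pi_i$ therefore induce mutually inverse Hopf morphisms between their tensor product and $H$, as in \cite[Remark 6.2]{KS}.

(2) For $x\in N$ we have $\pi x\iota*\pi x'\iota=\id$, so $\pi x\iota\in N(eH)$. For $y\in N(eH)$ the morphism $(\iota y\pi)'=\iota y'\pi*e'$ is Hopf by Lemma \ref{lem:sum}. If $x$ is bicentral, so is $\pi x\iota$. If $y$ is bicentral, then $\iota y\pi$ bicommutes with $e$ and $e'$, so it is bicentral. Finally, $r\mapsto\iota r\pi$ is injective and respects convolution and composition.

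(3) The subobjects $eH$ and $fH$ agree if and only if $ef=f$ and $fe=e$, that is, $eR=fR$. Any idempotent generator of $e_iR$ is congruent to $e_i$, so it lies in $N$. Hence both sides say that the $e_iR$ have generators as in (1).

(4) In the first case $x$ and $y$ restrict to mutually inverse isomorphisms. In the second, the projections $w,\tilde w$ along $K$ satisfy $w\tilde w=w$ and $\tilde ww=\tilde w$.
\end{proof}

The image $\beta(H)$ of $N$ in $R/I$ is a Boolean algebra of idempotents. It has one element exactly when $H$ is abelian, and $\beta(H\ot K)\cong\beta(H)\times\beta(K)$ by (2).

\section{Refinement up to abelian factors}\label{sec:stable}

\begin{Thm}\label{thm:stable}
Let $H=H_1\ot\dots\ot H_k=G_1\ot\dots\ot G_\ell$ be two factorizations of any Hopf algebra, with idempotents $e_i$ and $f_j$. Put $E_{ij}=\Img(f_je_i)$. Then there are abelian Hopf algebras $A_i$ and $B_j$ with
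\[
H_i\ot A_i\cong E_{i1}\ot\dots\ot E_{i\ell},\qquad G_j\ot B_j\cong E_{1j}\ot\dots\ot E_{kj}.
\]
\end{Thm}
\begin{proof}
Fix $i$. Since $E_{ij}\subset G_j$, the product $L=\bigotimes_jE_{ij}$ is a Hopf subalgebra of $H$. It contains $H_i$, because $e_i=\sum_jf_je_i$. So $e_i$ restricts to an idempotent Hopf endomorphism $e$ of $L$ with image $H_i$. The morphism $eS*\id_L$ is a restriction of $e_i'$, hence is Hopf. Thus $e$ is binormal, and $L=H_i\ot A_i$, where $A_i$ is the image of $L$ under $e_i'$.

Now $e_i'f_je_i\equiv0$, so the $D_j=\Img(e_i'f_je_i)$ are abelian and central in $H$. They are pairwise unbraided by Lemma \ref{lem:sym}, and $A_i$ is the image of the abelian Hopf algebra $\bigotimes_jD_j$ under multiplication. This proves the first isomorphism. The second is its dual, with the two factorizations interchanged.
\end{proof}

The next lemma shows that every partition of unity comes from a factorization once an abelian factor is adjoined.

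\begin{Lem}\label{lem:dilate}
Let $x_1,\dots,x_n\in N(H)$ be a partition of unity. Then the $L_j=\Img x_j$ are pairwise unbraided. Let $L=L_1\ot\dots\ot L_n$, with idempotents $f_j$. There are an idempotent $d\in1+I(L)$ and an isomorphism $H\cong dL$ under which $x_j$ corresponds to $df_jd$. In particular $L\cong H\ot A$ with $A$ abelian.
\end{Lem}
\begin{proof}
Factor $x_j=b_jc_j$ through $L_j$. By Proposition \ref{prop:ring}(4) the monomorphisms $b_j$ commute and the epimorphisms $c_j$ cocommute pairwise. So $L$ is defined, and we get Hopf morphisms $b\colon L\to H$ and $c\colon H\to L$ with $bf_jc=x_j$ and $bc=\id_H$. It remains to show that $d=cb$ lies in $1+I(L)$.

If $y\colon L_j\to L_i$ is a morphism in $\B$ with $b_iyc_j\in I(H)$, then cancelling $b_i$ and $c_j$ shows that $y$ is a bicentral Hopf morphism. For $i\ne j$ this applies to $y=c_ib_j$, where $b_iyc_j=x_ix_j$. For $i=j$ it applies to $y=c_jb_jS*\id$, where $b_jyc_j=x_j-x_j^2$. Hence $f_idf_j\in I(L)$ for $i\ne j$, and $f_jdf_j\in f_j+I(L)$. Since $d$ is the convolution product of the $f_idf_j$, the claim follows.
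\end{proof}

Call $H$ \emph{prime} if $\beta(H)$ has exactly two elements. By the lemma, this means that in any isomorphism $H\ot A\cong K\ot L$ with $A$ abelian, exactly one of $K,L$ is abelian.

\begin{Cor}\label{cor:prime}
\begin{enumerate}
\item Suppose $P_1\ot\dots\ot P_k\ot A\cong Q_1\ot\dots\ot Q_\ell\ot B$, with $P_i,Q_j$ prime and $A,B$ abelian. Then $k=\ell$, and after renumbering $P_i\ot X_i\cong Q_i\ot Y_i$ for some abelian $X_i,Y_i$.
\item If $H$ is nonabelian and satisfies either one of the two chain conditions, then $H\ot A$ is a finite product of primes for some abelian $A$.
\end{enumerate}
\end{Cor}
\begin{proof}
(1) Identify the two products with one Hopf algebra $M$, and apply Theorem \ref{thm:stable} and then $\beta$. Each row or column of $(E_{ij})$ that belongs to a prime has exactly one nonabelian entry, and those belonging to $A$ and $B$ have none. So $k=\ell$, and after renumbering
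\[
P_i\ot A_i\cong E_{ii}\ot U_i,\qquad Q_i\ot B_i\cong E_{ii}\ot V_i,
\]
where $U_i,V_i$ are products of abelian entries. These entries are central in $M$ by Proposition \ref{prop:ring}(5), hence unbraided with every subquotient of $M$. We may therefore take $X_i=A_i\ot V_i$ and $Y_i=B_i\ot U_i$.

(2) By duality we may assume the condition on Hopf subalgebras. If $\beta(H)$ were infinite, it would contain an infinite strictly descending chain, represented by elements $y_n\in N$. Put $x_n=y_1\cdots y_n\equiv y_n$. For some $n$ we have $\Img x_n=\Img x_{n+1}$. Then $\Img(y_{n+1}'x_n)=\Img(y_{n+1}'x_{n+1})$ is abelian, so $y_{n+1}'y_n\equiv0$, a contradiction.

Lift the $k$ atoms of $\beta(H)$ to $N$, and change one lift by an element of $I$ so that the sum is $1$. Lemma \ref{lem:dilate} gives $H\ot A\cong L_1\ot\dots\ot L_k$ with all $L_j$ nonabelian. Since $\prod_j|\beta(L_j)|=2^k$, each $L_j$ is prime.
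\end{proof}

\section{The exchange property}\label{sec:exchange}

The following is the Hopf algebra version of the finite exchange property of \cite{CJ}.

\begin{Def}
A Hopf algebra $H$ has the \emph{exchange property} if, whenever $H$ is embedded as a tensor factor in a Hopf algebra $M=G_1\ot\dots\ot G_n$, there are factorizations $G_j=U_j\ot V_j$ with $M=H\ot V_1\ot\dots\ot V_n$.
\end{Def}

In this situation $H\cong\bigotimes U_j$, and every complement of $H$ is isomorphic to $\bigotimes V_j$, by Lemma \ref{lem:dict}(4). Write $H=eM$, and let $f_j$ be the idempotents of the factorization. By Lemma \ref{lem:dict}, the $U_j,V_j$ exist if and only if $R(M)=eR(M)\oplus t'R(M)$ for some idempotent $t\in N(M)$ with $tf_j=f_jt$ for all $j$. This direct sum decomposition is in turn equivalent to the existence of $v\in R(M)$ with
\begin{equation}\label{eq:v}
ev=v,\qquad ve=e,\qquad vt=v,\qquad tv=t;
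\end{equation}
the element $v$ is the projection onto the first summand. Note that then $e\equiv v\equiv t$.

The next lemma follows \cite[Section 1]{Ni}. The additional point is that the argument stays inside $N$, as $R(H)$ need not be an exchange ring.

\begin{Lem}\label{lem:partition}
Suppose that every element of $N(H)$ is suitable in $R=R(H)$. Then every tensor factor of $H$ has the same property. For every partition of unity $x_1,\dots,x_n$ there are orthogonal idempotents $g_j\in Rx_j$ with sum $1$, and these satisfy $g_j\equiv x_j$.
\end{Lem}
\begin{proof}
Let $e\in N$ be idempotent and $x\in N\cap eRe$. If $g$ is an idempotent in $x+R(x-x^2)$, then $ge=g$, so $eg$ is an idempotent in $x+eRe(x-x^2)$. This proves the first assertion.

For the second we use induction on $n$, the case $n=1$ being trivial. Choose an idempotent $u=s(1-x_1)$, with $s\in uR$, such that $1-u\in Rx_1$. Then $u\equiv1-x_1$. For $j\ge2$ we have $sx_ju\equiv x_j$, and these elements form a partition of unity for $uH$. By induction there are orthogonal idempotents $d_j=c_jx_ju$ with sum $u$, where we may take $c_j\in d_jR$.

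Put $g_j=c_jx_j$ for $j\ge2$. Then $g_ju=d_j$ and $d_jg_j=g_j$, so $g_ig_j=g_iud_jg_j=d_id_jg_j$. Hence the $g_j$ are orthogonal idempotents. The element $g_1=1-\sum_{j\ge2}g_j$ satisfies $g_1u=0$, so $g_1=g_1(1-u)\in Rx_1$. Finally $x_j=\sum_ig_ix_j\equiv g_j$.
\end{proof}

\begin{Thm}\label{thm:exchange}
A Hopf algebra $H$ has the exchange property if and only if every binormal endomorphism of $H$ is suitable in $R(H)$. In particular, the exchange property passes to tensor factors.
\end{Thm}
\begin{proof}
Assume the condition. Let $M,e,f_j$ be as above, and put $R=R(M)$. The $ef_je$ form a partition of unity for $H=eM$. Lemma \ref{lem:partition} gives orthogonal idempotents $g_j=r_jf_je$ with sum $e$, where we may take $r_j\in g_jRe$. Then
\[
r_if_ir_j=g_ir_j=\delta_{ij}r_j.
\]
Put $v=\sum r_jf_j$ and $t=\sum f_jr_jf_j$. The displayed relations show that $t$ is idempotent and that \eqref{eq:v} holds. So $t\equiv e$ lies in $N(M)$, and clearly $tf_j=f_jt$. Thus $H$ has the exchange property.

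Conversely, assume the exchange property and let $x\in N(H)$. Apply Lemma \ref{lem:dilate} to $x_1=x$ and $x_2=1-x$. Put $R=R(L)$ and identify $R(H)$ with $dRd$, so that $x_j=df_jd$. We embed $H$ in $L$ in a second way. The elements $s_j=3x_j-2x_j^2$ satisfy $x_1s_1+x_2s_2=d$. Hence $e=f_1s_1+f_2s_2$ satisfies $de=d$ and $ed=e$. It is therefore an idempotent congruent to $d$, and $eL\cong dL\cong H$.

The exchange property of $eL$ gives $t$ and $v$ as in \eqref{eq:v}. We have
\[
vf_jv=vtf_jv=vf_jtv=vf_jt=vf_j.
\]
It follows that $g_j=dvf_je$ is idempotent for $j=1,2$, and $g_1+g_2=dve=d$. Moreover $g_j=dvf_js_j\in(dRd)x_j$. So $x$ is suitable.
\end{proof}

\section{Krull-Remak-Schmidt and cancellation}\label{sec:krs}

We now draw the consequences that are familiar from \cite{CJ} for direct products.

\begin{Lem}\label{lem:relative}
Let $M=K\ot H\ot L=K\ot G_1\ot\dots\ot G_n$, where $H$ has the exchange property. Then there are factorizations $G_j=U_j\ot V_j$ with $M=K\ot H\ot V_1\ot\dots\ot V_n$. Consequently, the exchange property passes to finite tensor products.
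\end{Lem}
\begin{proof}
Let $e$ be the idempotent of $H$ in the first factorization, and $w$ the projection onto $G=\bigotimes G_j$ along $K$. Then $ew=e$, so $we$ is an idempotent in $N(G)$ with image isomorphic to $H$. Hence $G=weM\ot V_1\ot\dots\ot V_n$ for factors $V_j$ of $G_j$. In $R=R(M)$ we have $w'R\oplus weR=w'R\oplus eR$, and Lemma \ref{lem:dict}(3) gives the claim. For the last assertion, exchange the factors one at a time.
\end{proof}

\begin{Thm}\label{thm:krs}
Let $H=H_1\ot\dots\ot H_k=G_1\ot\dots\ot G_\ell$, where $H_1,\dots,H_{k-1}$ have the exchange property.
\begin{enumerate}
\item There are a central automorphism $u$ of $H$ and a factorization $H=\bigotimes_{i,j}F_{ij}$ with $H_i=\bigotimes_jF_{ij}$ and $u(G_j)=\bigotimes_iF_{ij}$.
\item If all $H_i$ and $G_j$ are indecomposable, then $k=\ell$, and $u(G_i)=H_i$ after renumbering the $G_j$.
\item In the case of (2), the $G_j$ can be numbered so that $G_m\cong H_m$ and
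\[
H=H_1\ot\dots\ot H_m\ot G_{m+1}\ot\dots\ot G_k\qquad(1\le m\le k).
\]
\end{enumerate}
\end{Thm}
\begin{proof}
Let $e_i$ and $f_j$ be the idempotents. For (1) we need a central automorphism $u$ such that all $uf_ju\inv$ commute in $R(H)$ with all $e_i$; then $F_{ij}=e_iuf_ju\inv H$ will do. We use induction on $k$, the case $k=1$ being trivial.

Choose $t,v$ as in \eqref{eq:v} for $e=e_1$. The elements $e-v$ and $t-v$ lie in $I$ and have square zero. Conjugation by $1+e-v$ takes $e$ to $v$, and conjugation by $1+t-v$ takes $v$ to $t$. So after conjugating the $f_j$ by a central automorphism we may assume $f_je_1=e_1f_j$. The induction hypothesis, applied to $e_1'H$ with the idempotents $e_2,\dots,e_k$ and $e_1'f_j$, gives a central automorphism $u_1$ of $e_1'H$. Now take $u=e_1+u_1$.

Part (2) follows from (1). For (3), suppose that $H=H_1\ot\dots\ot H_{m-1}\ot G_m\ot\dots\ot G_k$ with $m<k$, and apply Lemma \ref{lem:relative} to $H_m$. As $H_m\cong\bigotimes U_j$, exactly one $U_j$ is nontrivial, and it equals $G_j$. Give this factor the number $m$. At the end $G_k$ and $H_k$ are complements of the same factor, so they are isomorphic.
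\end{proof}

\begin{Rem}
Theorem 6.3 of \cite{KS} also has a counterpart of (3) for projections, which amounts to $H=G_1\ot\dots\ot G_m\ot H_{m+1}\ot\dots\ot H_k$. If all $H_i$ have the exchange property, this is (3) with the $H_i$ in reverse order, possibly with another numbering of the $G_j$. We do not assert that one numbering serves both purposes. For group algebras of elementary abelian $p$-groups, that would be Gabow's conjecture \cite{Ga} for matroids representable over $\F_p$; see \cite{BZ} for the state of that conjecture.
\end{Rem}

The next result contains Hirshon's theorem that finite groups cancel from direct products \cite{Hi}.

\begin{Cor}\label{cor:cancel}
Let $H$ be a finite product of indecomposable Hopf algebras with the exchange property. Then $H\ot K\cong H\ot L$ implies $K\cong L$, for arbitrary $K$ and $L$.
\end{Cor}
\begin{proof}
We may assume that $H$ is indecomposable. The exchange property gives $H=U_1\ot V_1$ and $L=U_2\ot V_2$ with $H\cong U_1\ot U_2$ and $K\cong V_1\ot V_2$. If $U_2$ is trivial, so is $V_1$, and $K\cong V_2=L$. Otherwise $U_1$ is trivial, and $K\cong H\ot V_2\cong L$.
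\end{proof}

\section{The core}\label{sec:core}

For an abelian Hopf algebra $X$ we have $R(X)=N(X)=\End(X)$. So $X$ has the exchange property if and only if $\End(X)$ is an exchange ring. The following lemma transports this property from $X$ to $H$.

\begin{Lem}\label{lem:transfer}
Let $f\in N(H)$ and $z=f-f^2$. Let $X$ be an abelian Hopf algebra with the exchange property, $\varphi\in\End(X)$ and $\zeta=\varphi-\varphi^2$. Suppose that there are $a\in\Hom^c(H,X)$, $b\in\Hom^c(X,H)$ and $n\ge1$ with
\[
af=\varphi a,\qquad fb=b\varphi,\qquad ba=z^n,\qquad ab=\zeta^n.
\]
Then $f$ is suitable in $R=R(H)$.
\end{Lem}
\begin{proof}
Choose $P\in\Z[T]$ such that $T^{n+1}$ divides $P$ and $(1-T)^{n+1}$ divides $1-P$. Then $T-T^2$ divides $P-T$, and $(T-T^2)^{n+1}$ divides $P-P^2$. Since $P(\varphi)$ is suitable, there is an idempotent $h=P(\varphi)+y\zeta^{n+1}$ in $\End(X)$. Put
\[
g=P(f)+by\zeta a=P(f)+(bya)z\in f+Rz.
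\]
Then $g\in N$ and $gb=bh$, so $w=g-g^2$ satisfies $wb=0$.

The set $J=b\End(X)a$ is an additive subgroup of $I$ containing $z^n$. It is closed under products and under multiplication by $f$ on either side. Therefore $w\in J$, and $wb=0$ gives $w^2=0$. Hence $e=3g^2-2g^3$ is idempotent, because $e-e^2=w^2(3-2g)(1+2g)$. Finally, $Rz$ is an ideal of the subring $\Z[f]+Rz$, and modulo this ideal $g$ equals the idempotent $f$. So $e\in f+Rz$.
\end{proof}

An endomorphism $y$ of an abelian Hopf algebra $X$ is certainly suitable if it has a \emph{Fitting decomposition}. By this we mean a factorization $X=X^0\ot X^1$ into $y$-stable factors such that $1-y$ is invertible on $X^0$ and $y$ is invertible on $X^1$. We first recover the setting of \cite{KS}.

\begin{Prop}\label{prop:both}
A Hopf algebra in $\B$ satisfying both chain conditions has the exchange property.
\end{Prop}
\begin{proof}
Let $f\in N(H)$, factor $f-f^2=ba$ through its image $X$, and let $\varphi$ be induced by $f$. By Lemma \ref{lem:transfer} with $n=1$, it suffices to find a Fitting decomposition for each $y\in\End(X)$. Now $X$ inherits both chain conditions, and we argue as in \cite[Proposition 4.2]{KS}. For large $s$, the powers $y^s$ and $y^{2s}$ have the same image and the same coimage. If $y^s=mp$ is the factorization through the image, then $pm$ is invertible. The idempotent $m(pm)\inv p$ commutes with $y$ in $\End(X)$, and $y$ is invertible on its image and nilpotent on the complement.
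\end{proof}

For the rest of this section we work over a field $\kk$. We use two standard facts. First, abelian Hopf algebras form an abelian category, whose subobjects and quotients are the Hopf subalgebras and quotient Hopf algebras \cite{Ta}. Second, in characteristic zero every abelian Hopf algebra is functorially a product $X=X_m\ot\operatorname{Sym}(V)$. Here $V$ is the space of primitive elements, and the coradical $X_m$ becomes a group algebra over $\bar\kk$ \cite[Chapter IV]{DG}. In particular
\begin{equation}\label{eq:char0}
\End(X)=\End(X_m)\times\End_\kk(V).
\end{equation}

The central cocommutative Hopf subalgebras of $H$ are closed under products and directed unions. So there is a largest one, $i\colon Z(H)\to H$. There is also a largest cocentral commutative quotient $q\colon H\to H\ab$. Indeed, two such quotients $q_1,q_2$ are dominated by the image of $(q_1\ot q_2)\Delta$, so their kernels form a downward directed family. Its intersection $J$ is again such a kernel, since every finite dimensional subspace of $H/J$ embeds in one of the quotients.

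\begin{Def}
The \emph{core} $C(H)$ is the image of $qi\colon Z(H)\to H\ab$. We write $qi=mp$ for the factorization through $C(H)$.
\end{Def}

For example, the core of a group algebra $\kk G$ is the group algebra of the image of $Z(G)$ in $G/[G,G]$.

The elements of $I(H)$ are exactly the maps $z=i\bar zq$ with $\bar z\colon H\ab\to Z(H)$ a Hopf morphism. By Proposition \ref{prop:ring}(2) and its dual, every binormal endomorphism restricts to $Z(H)$ and descends to $H\ab$. We obtain a ring homomorphism
\[
\rho\colon R(H)\to\End(C(H)),\qquad m\rho(r)p=qri.
\]
For an idempotent $e\in N$ we have $Z(eH)=eZ(H)$, and dually for $H\ab$. Hence $C(H\ot K)\cong C(H)\ot C(K)$.

\begin{Thm}\label{thm:core}
Let $H$ be a Hopf algebra over a field $\kk$. If $C(H)$ has the exchange property, then so does $H$. This is the case if
\begin{enumerate}
\item $C(H)$ satisfies the descending chain condition on Hopf subalgebras, or
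\item $\kk$ has characteristic zero and the coradical of $C(H)$ satisfies that condition.
\end{enumerate}
\end{Thm}
\begin{proof}
Let $f\in N(H)$ and $z=f-f^2=i\bar zq$. Put $\varphi=\rho(f)$, $a=p\bar zq$ and $b=i\bar zm$. Then $a$ and $b$ are bicentral, $ba=z^2$, $ma=qz$ and $bp=zi$. Since $m$ is injective and $p$ is surjective, the last two equations give $af=\varphi a$, $fb=b\varphi$ and $ab=\rho(z)^2$. So Lemma \ref{lem:transfer} applies with $n=2$, and Theorem \ref{thm:exchange} gives the first assertion.

For (1) we use a socle argument known for artinian modules \cite{Wa1}. Let $X$ be abelian with the descending chain condition. It is the union of its finitely generated Hopf subalgebras. Each of these is a noetherian ring, so it satisfies the ascending chain condition on subobjects and has finite length. Hence the terms $X_n$, $n\ge1$, of the socle series exhaust $X$. Each $X_n$ has finite length by the descending chain condition, and it is stable under every $y\in\End(X)$. The decompositions of the $X_n$ into a part where $y$ is nilpotent and a part where $y$ is invertible are compatible. Their union is a Fitting decomposition of $y$.

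Part (2) follows from this and \eqref{eq:char0}.
\end{proof}

Since an abelian Hopf algebra is its own core, no weaker condition on $C(H)$ alone can replace the one in the first assertion.

\begin{Cor}\label{cor:dcc}
Let $H$ be a Hopf algebra over a field.
\begin{enumerate}
\item If $H$ satisfies the descending chain condition on Hopf subalgebras, then $H$ is a finite product of indecomposables, uniquely up to order and central automorphisms, and $H$ cancels from arbitrary tensor products.
\item If $Z(H)$ or $H\ab$ is finite dimensional, or if the characteristic is zero and $H$ is connected, then Theorem \ref{thm:krs} applies to any two finite factorizations of $H$.
\end{enumerate}
\end{Cor}
\begin{proof}
The chain condition passes from $H$ to $Z(H)$, and then to the quotient object $C(H)$. A subquotient of a connected Hopf algebra has coradical $\kk$. Now apply Theorems \ref{thm:core} and \ref{thm:krs} and Corollary \ref{cor:cancel}.
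\end{proof}

\section{Infinite tensor products}\label{sec:infinite}

Over a field, $\bigotimes_{i\in\Lambda}H_i$ denotes the directed union of the products $H_F=\bigotimes_{i\in F}H_i$ over the finite subsets $F\subset\Lambda$. The two parts of the next theorem correspond to Baer's refinement theorem for groups (see the introduction of \cite{CJ}) and to Azumaya's theorem for modules \cite{Az}.

\begin{Thm}\label{thm:infinite}
Let $H=\bigotimes_{i\in\Lambda}H_i=\bigotimes_{j\in\Omega}G_j$ be a Hopf algebra over a field $\kk$.
\begin{enumerate}
\item If $C(H)$ satisfies the descending chain condition on Hopf subalgebras, then there are Hopf algebras $F_{ij}$ with $H_i\cong\bigotimes_jF_{ij}$ and $G_j\cong\bigotimes_iF_{ij}$.
\item Suppose that all factors are indecomposable and that each $H_i$ has the exchange property, for instance is finite dimensional. Then there is a bijection $\sigma\colon\Lambda\to\Omega$ with $H_i\cong G_{\sigma(i)}$.
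\end{enumerate}
\end{Thm}
\begin{proof}
Let $e_i$ and $f_j$ be the idempotents.

(1) Suppose first that $C(H)$ is trivial. Then $qi=0$ for the maps $q$ and $i$ of Section \ref{sec:core}, so $I^2=0$. In particular $(e_if_je_i')(e_i'f_le_i)=0$ for all $j,l$. This says that for fixed $i$ the $e_if_je_i$ are orthogonal idempotents. Every element of $H_i$ is fixed by a finite sum of them, so $H_i=\bigotimes_je_if_je_iH$. In the same way $G_j=\bigotimes_if_je_if_jH$. Corresponding factors are isomorphic by Lemma \ref{lem:dict}(4).

In general $C(H)=\bigotimes C(H_i)$, because $Z(H)$ is the union of the $Z(H_F)$. By the chain condition almost all $H_i$ have trivial core. Collect those into one factor $H_\infty$, which has trivial core, and define $G_\infty$ likewise. Theorems \ref{thm:core} and \ref{thm:krs} give isomorphic refinements of the two resulting finite factorizations. Now $H_\infty$ has two factorizations. Applying the first case to them gives isomorphic refinements of $(H_i)_{i\in\Lambda}$ and of the finite factorization containing $G_\infty$. Applying the first case to the two factorizations of $G_\infty$ completes the proof.

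(2) We claim that for every indecomposable factor $G=fH$ there is an $i$ such that $H_i\cong G$ and $f$ is injective on $H_i$. Choose a finite $F$ with $H_F\cap G\ne\kk$. By Lemma \ref{lem:relative} we have $H=H_F\ot V_1\ot V_2$, with $V_1$ a factor of $G$ and $V_2$ a factor of $f'H$. Since $V_1\ne G$, it is trivial. So $G$ is isomorphic to a factor of $H_F$ and has the exchange property.

Let $v$ be the projection onto $H_F$ along $V_2$. Then $fv=f$, so the $fe_ivf$ with $i\in F$ form a partition of unity for $G$. By Lemma \ref{lem:partition} and indecomposability, $f=rfe_ivf$ for some $i$ and some $r\in fRf$, and $r\equiv f$. Then $(e_ivf)(rfe_i)$ is a nonzero idempotent in $N(H_i)$, so it equals $e_i$. Thus $rfe_i$ maps $H_i$ isomorphically onto $G$, which proves the claim.

In particular the $G_j$ have the exchange property, and the hypotheses are symmetric. Fix an indecomposable $X$, and let $\lambda$ and $\omega$ be the cardinalities of the sets of $i$ with $H_i\cong X$ and of $j$ with $G_j\cong X$. It suffices to show $\omega\le\lambda$. If $X^{\ot n}$ is isomorphic to a factor of $H$, then $n\le\lambda$, by induction using the claim and Corollary \ref{cor:cancel}. This settles the case of finite $\lambda$. For each $i$, only finitely many $f_j$ are injective on $H_i$, since an element of $H_i\setminus\kk$ lies in a finite product of the $G_j$. So the claim gives $\omega\le\aleph_0\lambda$, which settles the infinite case.
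\end{proof}

\section{Automorphisms of tensor products}\label{sec:aut}

Let $H$ and $K$ be unbraided Hopf algebras in $\B$. An endomorphism of $H\ot K$ is determined by its $2\times2$ matrix of components. As in \cite[Section 8]{KS}, put
\[
\mathcal A=\begin{pmatrix}\Aut(H)&\Hom^c(K,H)\\ \Hom^c(H,K)&\Aut(K)\end{pmatrix}.
\]
The following is proved there when $H$ and $K$ both satisfy both chain conditions and have invertible antipodes.

\begin{Thm}\label{thm:aut}
Suppose that $H$ has the exchange property. Then $\mathcal A\subset\Aut(H\ot K)$ exactly when every common abelian tensor factor of $H$ and $K$ is trivial. Equality holds exactly when every common tensor factor is trivial.
\end{Thm}
\begin{proof}
Put $M=H\ot K$, $R=R(M)$ and $I=I(M)$, and let $e$ be the idempotent of $H$. Up to a diagonal automorphism, an element of $\mathcal A$ has the form $1+b+c$ with $b\in eIe'$ and $c\in e'Ie$. It is a unit of $R$ if $e-bc$ is a unit of $eRe$.

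For $r\in eRe$ the element $rbc$ is suitable in $eRe$. So there is an idempotent $g=sbc$, with $s\in gRe$, such that $e-g\in eRe(e-rbc)$. Then $csb$ is an idempotent in $e'Ie'$, and by Lemma \ref{lem:dict}(4) $gM$ is a common abelian factor. If all such factors are trivial, then $e-rbc$ is left invertible for every $r$. Hence $bc$ lies in the Jacobson radical of $eRe$, and $1+b+c$ is an automorphism. Conversely, given a nontrivial common abelian factor, let $b$ and $c$ be mutually inverse isomorphisms between its two copies, extended by zero. Then $(1+b+c)(bc-c)=0$, so $1+b+c$ is not an automorphism.

Swapping the two copies of a nontrivial common factor is an automorphism outside $\mathcal A$. Suppose now that there is no such factor. Let $\alpha\in\Aut(M)$ and $f=\alpha e\alpha\inv$. The exchange property gives $fM=U_1\ot V_1$ and $f'M=U_2\ot V_2$ with $M=H\ot V_1\ot V_2$. Both $U_2$ and $V_1$ are common factors of $H$ and $K$, so they are trivial. Thus $M=eM\ot f'M$ and $e\equiv f$. By symmetry $M=fM\ot e'M$. Lemma \ref{lem:dict}(4) now shows that the diagonal entries of $\alpha$ are automorphisms. The other entries are bicentral, since $e\alpha e'=ef'\alpha$ and $e'\alpha e=e'f\alpha$ with $ef',e'f\in I$.
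\end{proof}

\section{Application to noetherian Hopf algebras and profinite groups}\label{sec:limits}

We return to a field $\kk$ and ask what the other chain condition gives on its own. Let $H$ satisfy the descending chain condition on quotient Hopf algebras, as every noetherian Hopf algebra does. Then $H\ab$ satisfies the ascending chain condition on subobjects, so $C(H)$ is finitely generated. Let $r(H)$ be the Krull dimension of $C(H)$ in positive characteristic, and that of its coradical in characteristic zero. It is at most the Gelfand-Kirillov dimension of $H$.

\begin{Thm}\label{thm:noeth}
Let $H$ satisfy the descending chain condition on quotient Hopf algebras.
\begin{enumerate}
\item If $r(H)\le1$, then the factorization of $H$ into indecomposables is unique up to order and central automorphisms.
\item If $\kk$ has characteristic zero, then up to central automorphisms $H$ has only finitely many factorizations into nontrivial factors.
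\end{enumerate}
\end{Thm}
\begin{proof}
(1) The number $r$ is additive on tensor products. So all factors but at most one have $r=0$, and these have the exchange property by Theorem \ref{thm:core}. Apply Theorem \ref{thm:krs}.

(2) The ideal $I_0=I\cap\Ker\rho$ has cube zero, because $qzi=0$ for $z\in I_0$. Write $C(H)=C_m\ot\operatorname{Sym}(V)$. Then $V$ is finite dimensional, and
\[
R/I_0\subset R/I\times\End(C_m)\times\End_\kk(V).
\]
On primitive elements $p$ is surjective and $m$ is injective. Hence every element of $0\times\End_\kk(V)$ has the form $p\bar zm=\rho(i\bar zq)$. It follows that $R/I_0=T\times\End_\kk(V)$ for a subring $T$ of $R/I\times\End(C_m)$.

The proof of Corollary \ref{cor:prime} shows that $\beta(H)$ is finite, so $R/I$ is a finite product of quotients of $\Z$. The ring $\End(C_m)$ embeds in the endomorphism ring of a finitely generated abelian group. So the additive group of $T$ is finitely generated. Modulo its largest nilpotent ideal, $T$ is then the product of a finite semisimple ring and a $\Z$-order in a semisimple $\mathbb Q$-algebra. By the Jordan-Zassenhaus theorem \cite[Theorem 26.4]{Re}, such an order has only finitely many lattices of each rank, up to isomorphism.

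Isomorphism of finitely generated projective modules is detected modulo a nilpotent ideal. Hence the right module $R$ has only finitely many decompositions into nonzero summands, up to isomorphism of the summands. Two complete families of orthogonal idempotents with isomorphic summands are conjugate under $R^\times$. Finally, the central automorphisms have finite index in $R^\times$, because $(R/I)^\times$ is finite.
\end{proof}

The hypotheses in both parts are needed.

\begin{Expl}
We use the classical failure of cancellation for $\Z$; compare \cite{Hi}. Let $G_s=\Z/11\rtimes\Z$, where the generator acts as multiplication by $s$. The groups $G_2$ and $G_8$ are indecomposable, since one of two direct factors would be finite and $\Z/11$ is not central. They are not isomorphic, since $8\ne2^{\pm1}$ in $\Z/11$. The automorphism $(a,b)\mapsto(3a+10b,a+3b)$ of $\Z^2$ gives $G_8\times\Z\cong G_2\times\Z$.

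Thus over any field $H=\kk[G_2\times\Z]$ is noetherian and has two inequivalent factorizations into indecomposables. Both $r(H)$ and its Gelfand-Kirillov dimension equal $2$. Read in the opposite of the category of vector spaces, the example also shows that Corollary \ref{cor:dcc}(1) does not extend to every $\B$.
\end{Expl}

\begin{Expl}
Let $\kk$ be algebraically closed of characteristic $p$, and let $E$ be a finite group with central commutator subgroup $\F_p^2$. For $\lambda\in\kk\setminus\F_p$, let $G_\lambda$ be the central product of $E$ and $\Ga$ along $\phi_\lambda\colon\F_p^2\to\Ga$, $(a,b)\mapsto a+b\lambda$. Its identity component is $\Ga$ and its commutator subgroup is $\F_p+\F_p\lambda$. Automorphisms of $\Ga$ are scalars, so $G_\lambda\cong G_\mu$ forces $\mu\in\mathrm{PGL}_2(\F_p)\lambda$.

For any $\mu\notin\F_p$, the additive polynomial $P(x)=x+(\mu-\lambda)(x^p-x)/(\lambda^p-\lambda)$ satisfies $P\phi_\lambda=\phi_\mu$. Similarly there is $Q$ with $Q\phi_\mu=\phi_\lambda$. Two elementary automorphisms of $\Ga^2$ therefore take $(\phi_\lambda,0)$ to $(\phi_\lambda,\phi_\mu)$ and then to $(0,\phi_\mu)$. So $G_\lambda\times\Ga\cong G_\mu\times\Ga$. The coordinate ring of this algebraic group is noetherian and has infinitely many nonisomorphic tensor factors.
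\end{Expl}

The proof of Theorem \ref{thm:core} might suggest that it is enough for the core to be a union of finite dimensional Hopf subalgebras. Our last result shows that it is not, and answers the question in \cite{BN}.

\begin{Thm}\label{thm:profinite}
For every prime $p$ there are pairwise nonisomorphic, directly indecomposable, countably based pro-$p$ groups $\Gamma_1,\dots,\Gamma_4$ of class two with $\Gamma_1\times\Gamma_2\cong\Gamma_3\times\Gamma_4$. Consequently, over every field, uniqueness of indecomposable factors fails for some commutative Hopf algebra that is a directed union of finite dimensional Hopf subalgebras.
\end{Thm}
\begin{proof}
Let $P$ be Pr\"ufer's abelian group with generators $w,x_1,x_2,\dots$ and relations $pw=0$ and $p^nx_n=w$. Let $B=P/\langle w\rangle=\bigoplus_n\Z/p^n$. Neither group has a nonzero divisible subgroup. They are not isomorphic, since $0\ne w\in\bigcap_np^nP$. The quotient map $P\to B$ and the homomorphism $B\to P$, $\bar x_n\mapsto x_n-px_{n+1}$, induce mutually inverse isomorphisms between $P/pP$ and $B/pB$.

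Let $M$ and $M_0$ be the Pontryagin duals of $P$ and $B$, and let $O=\F_p[[t]]$. The subgroups $M[p]$ and $M_0[p]$ of elements killed by $p$ are dual to $P/pP$ and $B/pB$. So there are isomorphisms of topological groups $\kappa\colon O\to M[p]$ and $\kappa_0\colon O\to M_0[p]$, and continuous homomorphisms $\alpha\colon M\to M_0$ and $\gamma\colon M_0\to M$, with $\alpha\kappa=\kappa_0$ and $\gamma\kappa_0=\kappa$.

For $n=1,2$, let $G_n(M)=O^n\times O^n\times M$ with the multiplication
\[
(x,y,a)(\tilde x,\tilde y,\tilde a)=\bigl(x+\tilde x,\;y+\tilde y,\;a+\tilde a+\kappa(x\cdot\tilde y)\bigr).
\]
Define $G_n(M_0)$ in the same way using $\kappa_0$. These are countably based pro-$p$ groups of class two. The center of $G_n(M)$ is $M$, and its commutator subgroup is $M[p]$. The centralizers of noncentral elements are all abelian if $n=1$, but not if $n=2$. Since $M\not\cong M_0$, the four groups are pairwise nonisomorphic.

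Suppose that $G_n(M)=U\times V$. The commutators with a fixed noncentral element form the image under $\kappa$ of a nonzero ideal of $O$. Two nonzero ideals intersect nontrivially, so one factor, say $V$, is central. Then $V$ is a direct factor of $M$. It meets the commutator subgroup $M[p]$ trivially, so it is torsion free. Its dual is therefore a divisible subgroup of $P$, and $V$ is trivial. The same argument applies to $M_0$.

Now compose the three automorphisms
\[
(a,b)\mapsto(a+\gamma b,b),\qquad(a,b)\mapsto(a,\alpha a-b),\qquad(a,b)\mapsto(a-\gamma b,b)
\]
of $M\times M_0$, in this order, and then interchange the two factors. The result is an isomorphism $M\times M_0\to M_0\times M$ that sends $(\kappa s_1,\kappa_0s_2)$ to $(\kappa_0s_1,\kappa s_2)$ for all $s_1,s_2\in O$. Together with the identity on the coordinates in $O$, it gives
\[
G_1(M)\times G_2(M_0)\cong G_1(M_0)\times G_2(M).
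\]

For the last assertion, take the Hopf algebra of locally constant $\kk$-valued functions on this group. It is the union of the function algebras of the finite continuous quotients, and its tensor factorizations correspond to the direct decompositions of the group.
\end{proof}

\end{document}
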